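\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand \CC {\mathbb C}
\newcommand \Z {\mathbb Z}
\newcommand \RR {\mathbb R}
\renewcommand \P {\mathbb P}
\renewcommand \O {\mathcal O}
\newcommand \cA {\mathcal A}
\newcommand \cB {\mathcal B}
\newcommand \cE {\mathcal E}
\newcommand \cH {\mathcal H}
\newcommand \cI {\mathcal I}
\newcommand \cN {\mathcal N}
\newcommand \cP {\mathcal P}
\newcommand \cQ {\mathcal Q}
\newcommand \cV {\mathcal V}
\DeclareMathOperator \Bl {Bl}
\DeclareMathOperator \coker {coker}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \mult {mult}
\DeclareMathOperator \Nm {Nm}
\DeclareMathOperator \NS {NS}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \Sym {Sym}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
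\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Blow-ups along surfaces and Prym varieties]{Effective cones of blow-ups along surfaces\\ and Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the effective cone of the blow-up of projective space along an abelian surface embedded by the square of a line bundle with at least three sections. The anticanonical class lies on its boundary, and defines a fibration whose fibers are birational to abelian subvarieties of Prym varieties. Thus the blow-up is not log Fano, in contrast with the case of curves and of K3 surfaces of Picard rank one. We also determine the effective cone asymptotically for every smooth projective surface: under the $n$-th power of a polarization of degree $d$, the Waldschmidt constant is $1+(8+o(1))/(dn^2)$.
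\end{abstract}

\maketitle

\section*{Introduction}

How singular can a hypersurface of given degree be along a fixed smooth variety $S \subset \P^N$? The answer is measured by the \emph{Waldschmidt constant}
\[ \hat\alpha(S) = \inf_F \frac{\deg F}{\mult_S F}, \]
where $F$ runs over the non-zero forms vanishing on $S$; see \cite{gs} for a survey. To know $\hat\alpha(S)$ is to know the pseudo-effective cone of $X = \Bl_S \P^N$, which is spanned by the exceptional divisor $E$ and by $\hat\alpha(S) H - E$, where $H$ is the hyperplane class.

For curves of large degree, the birational geometry of $X$ was worked out by Bertram \cite{bertram} and Thaddeus \cite{thaddeus}. Vermeire \cite{vermeire} began the extension to higher dimensions. Sequences of flips have since been constructed for K3 surfaces of Picard rank one \cite{ab,aravena} and for Veronese surfaces \cite{martinez}, and $\hat\alpha$ is known for the classical determinantal varieties \cite{km}. Here we find the far edge of the effective cone without constructing any flips. We work over $\CC$. Our first result is exact:

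\begin{mainthm} \label{thm_abelian}
Let $A$ be an abelian surface, and let $M$ be a line bundle with $a := h^0(M) \ge 3$ such that $M^2$ is very ample. Let $X$ be the blow-up of $\P^{4a-1}$ along $A$, embedded by $|M^2|$. Then
\[ \hat\alpha(A) = \frac{a}{a-1}, \]
and the effective cone of $X$ is closed and spanned by $E$ and $-K_X$. The Iitaka dimension of $-K_X$ is $2a+1$, and the general fiber of its Iitaka fibration is birational to an abelian variety of dimension $2a-2$.
\end{mainthm}

\noindent There is no hypothesis on the Picard rank, and $M$ can be the $j$-th power of any ample line bundle, $j \ge 2$. Our second result is asymptotic, but has no hypothesis on the surface at all:

\begin{mainthm} \label{thm_all}
Let $S$ be a smooth, connected, projective surface, and let $\O_S(1)$ be an ample line bundle. If $S$ is embedded by $|\O_S(n)|$, then
\[ \hat\alpha(S) = 1 + \frac{4 + o(1)}{h^0(\O_S(n))} \qquad \text{as } n \to \infty. \]
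\end{mainthm}

In both theorems the upper bound on $\hat\alpha$ comes from catalecticant determinants and is elementary. The content is that no hypersurface, of any degree, does better.

\subsection*{Outline of the argument}
Suppose that $S$ is embedded by $L = M^2$. As in the work of Arcara and Bertram \cite{ab}, we regard a point of the ambient space as a class in
\[ H^0(L)^* = \Ext^2(M, \omega_S \otimes M^{-1}), \]
and so as a complex on $S$ with two cohomology sheaves. In \S\ref{sec_curves} we consider a family of such complexes over a complete curve. We show that if its members have no hypercohomology, and it degenerates only in the simplest way, then every hypersurface that beats the catalecticant contains the curve. So it is enough to find such a curve through a general point.

For an abelian surface $A$ we do this in \S\ref{sec_abelian}, using Mukai's equivalence \cite{mukai}. It turns a general one of our complexes into a line bundle on a symmetric curve $\Gamma \subset \hat A$. We keep $\Gamma$ fixed and move the line bundle in a Prym variety. The degenerations of the complex are then governed by the classical Prym--Brill--Noether theory, which we recall in \S\ref{sec_prym}.

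In \S\ref{sec_all} we find the curves for $\P^2$ using pencils of alternating matrices. We then reduce an arbitrary surface to $\P^2$ by covering an Okounkov body with large triangles.

\subsection*{Fano models}
Thaddeus's flips carry the blow-up along a curve to a model with nef and big anticanonical class. Tevelev has conjectured that for any smooth projective variety the blow-up is log Fano once the embedding is sufficiently ample. The motivation is Bondal's question, whether the derived category of every smooth projective variety embeds in that of a Fano variety; see \cite{kl,aravena}. For a K3 surface of Picard rank one, embedded by the ample generator, Aravena \cite{aravena} finds a small modification of $X$ that is Fano or weak Fano. He uses the fixed loci of anti-symplectic involutions studied by Flapan, Macr\`i, O'Grady, and Sacc\`a \cite{fmos}.

It is natural to expect that abelian surfaces behave in the same way. Theorem \ref{thm_abelian} shows that they do not. A log Fano variety has big anticanonical class, so Tevelev's conjecture fails for every abelian surface. Since bigness is unaffected by small modifications, no sequence of flips can make $X$ Fano or weak Fano.

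\subsection*{Other polarizations}
Theorem \ref{thm_abelian} treats only line bundles that are squares. For other line bundles we prove only what is given by Theorem \ref{thm_all}, but we expect the same exact formula:

\begin{conj*}
If an abelian surface $A$ is embedded by a sufficiently ample line bundle $L$, then $\hat\alpha(A) = h^0(L)/(h^0(L)-4)$.
\end{conj*}

\noindent To follow our proof one would replace $\hat A$ by a moduli space of semi-homogeneous bundles of slope $L/2$. The missing ingredient is an analogue of Lemma \ref{lem_bn} in higher rank.

\section{Review of multiplicities and Prym varieties}

\subsection{Forms of high multiplicity} \label{sec_forms}
Let $S$ be a smooth, connected, projective surface, let $L$ be a very ample line bundle, and let $V = H^0(L)$. A point $x \in S$ gives an evaluation functional $e_x \in V^*$, defined up to a scalar, and this embeds $S$ in the space $\P V^*$ of lines in $V^*$. We identify a form $F \in \Sym^m V$ with a symmetric multilinear function $F(v_1, \dotsc, v_m)$ on $V^*$.

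\begin{defn}
A form $F \in \Sym^m V$ has \emph{type $(m,k)$} if
\[ F(\underbrace{e_x, \dotsc, e_x}_{k+1}, v_{k+2}, \dotsc, v_m) = 0 \]
for all $x \in S$ and all $v_i \in V^*$. For $k \ge m$ this is no condition. We let $\tau(S,L)$ be the supremum of $m/k$ over non-zero forms of type $(m,k)$ with $m \ge 1$.
\end{defn}

There is a basis of $V^*$ consisting of functionals $e_x$, so the pigeonhole principle shows that a non-zero form of type $(m,k)$ has $m \le k \dim V$. Thus $\tau = \tau(S,L)$ is well-defined and finite.

The derivatives of $F$ of order $j$ at $e_x$ are obtained by putting $e_x$ in $m-j$ of the slots. So $F$ has type $(m,k)$ if and only if $\mult_S F \ge m-k$. For $k \le m$, the forms of type $(m,k)$ are therefore the sections of $mH - (m-k)E$ on $X = \Bl_S \P V^*$. Hence
\begin{equation} \label{eq_tau}
\hat\alpha(S) = \frac{\tau}{\tau-1},
\end{equation}
and the pseudo-effective cone of $X$ is spanned by $E$ and $\tau H - (\tau-1)E$. For comparison,
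\begin{equation} \label{eq_canonical}
-K_X = h^0(L)\, H - (h^0(L)-4)\, E,
\end{equation}
so $-K_X$ is big if and only if $\tau > h^0(L)/4$.

\begin{lem} \label{lem_cat}
Suppose that $L = M_1 \otimes M_2$, and let $U_i \subset H^0(M_i)$ be subspaces of the same dimension $h \ge 1$. For $s \in V^*$ consider the pairing
\[ U_1 \times U_2 \to \CC, \qquad (u_1,u_2) \mapsto s(u_1 u_2). \]
Its determinant is a non-zero form of type $(h,1)$. In particular $\tau(S,L) \ge h$.
\end{lem}
\begin{proof}
For $s = e_x$ the pairing has rank at most 1, so the determinant has multiplicity at least $h-1$ there. For general points $x_1, \dotsc, x_h$, both evaluation maps $U_i \to \CC^h$ are isomorphisms, so the pairing is non-degenerate for $s = e_{x_1} + \dotsb + e_{x_h}$.
\end{proof}

\subsection{Prym--Brill--Noether loci} \label{sec_prym}
A map $\varphi$ of vector bundles on a variety $Y$ has a \emph{derivative} at each point $y$, which is a linear map
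\[ T_y Y \to \Hom(\ker \varphi_y, \coker \varphi_y). \]
It vanishes on the tangent space to any reduced subvariety along which $\varphi$ has constant rank. Suppose that $Y$ parametrizes a family of line bundles $\ell_y$ with $\chi = 0$ on a smooth projective curve $\Gamma$. Then the derived pushforward of the family to $Y$ is represented by a map $\varphi$ between vector bundles of equal rank, with $\ker \varphi_y = H^0(\ell_y)$ and $\coker \varphi_y = H^1(\ell_y)$. Its derivative is the Kodaira--Spencer map $T_y Y \to H^1(\O_\Gamma)$ followed by cup product \cite[Ch.~IV]{acgh}.

Now let $\pi\colon \Gamma \to \bar\Gamma$ be a connected \'etale double cover of a curve of genus $g$, with involution $\iota$, and let
\[ P = \{ \ell \in \Pic(\Gamma) : \Nm \ell \cong \omega_{\bar\Gamma} \text{ and } h^0(\ell) \text{ is odd} \}. \]
We use the following facts, due to Mumford \cite{mumford_theta,mumford_prym}; see also Welters \cite[\S1]{welters}.
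\begin{enumerate}
\item $P$ is a torsor under the Prym variety, which is the identity component of $\ker(1+\iota^*)$ on $\Pic^0(\Gamma)$ and has dimension $g-1$. Its tangent space is the anti-invariant part $H^1(\O_\Gamma)^-$.
\item For $\ell \in P$ we have $\ell \otimes \iota^* \ell \cong \omega_\Gamma$. So $\chi(\ell) = 0$, and Serre duality identifies $H^1(\ell)$ with $H^0(\ell)^*$.
\item Under this identification, cup product with a vector in $T_\ell P$ is an alternating form on $H^0(\ell)$. The transpose of $T_\ell P \to \Lambda^2 H^0(\ell)^*$ is, up to a non-zero scalar, the \emph{Prym--Petri map}
\[ \beta\colon \Lambda^2 H^0(\ell) \to H^0(\omega_\Gamma)^-, \qquad u \wedge v \mapsto u \cdot \iota^* v - v \cdot \iota^* u. \]
\end{enumerate}

The next lemma is known in substance; see \cite[\S2]{clv} and \cite[\S3]{horing}. We give the argument, which goes back to Mumford, in order to have the exact statement that we need.

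\begin{lem} \label{lem_bn}
Suppose that $\bar\Gamma$ is not hyperelliptic and $g \ge 5$. Then there is a closed subset $R \subset P$ of codimension at least 4 with the following properties. On $P \setminus R$ we have $h^0(\ell) \in \{1,3\}$. The locus $W \subset P \setminus R$ where $h^0(\ell) = 3$ is smooth of pure codimension 3, and for $\ell \in W$ cup product gives an isomorphism
\[ T_\ell P / T_\ell W \cong \Lambda^2 H^0(\ell)^*. \]
\end{lem}
\begin{proof}
Suppose that $\beta$ kills a non-zero decomposable vector $u \wedge v$. Then $u/v$ is a non-constant $\iota$-invariant function, so $\ell = \pi^* N(D)$, where $h^0(N) \ge 2$ and $D$ is effective. Let $n = \deg N$. Taking norms gives
\[ \pi_* D \in |\omega_{\bar\Gamma} \otimes N^{-2}|, \]
so $n \le g-1$. For $n = g-1$ there are finitely many such $\ell$. For $n \le g-2$, Martens' theorem \cite[Ch.~IV, \S5]{acgh} shows that $N$ depends on at most $n-3$ parameters, and the strict form of Clifford's theorem shows that $D$ depends on at most $g-2-n$. So the closure $R_1$ of the set of these $\ell$ has dimension at most $g-5$, that is, codimension at least 4.

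Suppose that $\ell \notin R_1$ and $h^0(\ell) = r \ge 3$. The cone of decomposable vectors has dimension $2r-3$ and meets $\ker \beta$ only at 0, so $\beta$ has rank at least $2r-3$. The image of $\beta$ annihilates the tangent space to the reduced locus $\{h^0 = r\}$. Away from $R_1$, this locus therefore has codimension at least 3 for $r = 3$, and at least 7 for $r \ge 5$.

Let $R$ be the closure of the union of $R_1$, the locus $\{h^0 \ge 5\}$, the singular points of $\{h^0 = 3\}$, and the components of $\{h^0 = 3\}$ of codimension greater than 3. At a point of $W$, the map $T_\ell P \to \Lambda^2 H^0(\ell)^* \cong \CC^3$ is surjective and its kernel contains $T_\ell W$. Both subspaces have codimension 3, so they are equal.
\end{proof}

\section{Curves of extensions} \label{sec_curves}

In this section $L = M^2$, where $M$ is a line bundle on $S$ with $h := \chi(M) > 0$. Let $C$ be a smooth, connected, projective curve, and let $p\colon C \times S \to C$ be the projection. We consider objects $\cE \in D^b(C \times S)$ whose only cohomology sheaves are
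\begin{equation} \label{eq_shape}
\cH^{-1}(\cE) = \cB \boxtimes (\omega_S \otimes M^{-1}), \qquad \cH^0(\cE) = \cI_Z \otimes (\cA \boxtimes M),
\end{equation}
where $\cA$ and $\cB$ are line bundles on $C$, and $Z \subset C \times S$ is a finite set with its reduced structure. For $t \notin p(Z)$, the restriction of $\cE$ to $t \times S$ has an extension class
\[ s_t \in \Ext^2(M, \omega_S \otimes M^{-1}) = V^*, \]
defined up to a scalar.

\begin{prop} \label{prop_key}
Let $\cE$ be as in \eqref{eq_shape}. Suppose that $Rp_* \cE = 0$, and that the classes $s_t$ do not all lie on one line in $V^*$. Let $F$ be a form of type $(m,k)$ such that $F(s_t) \ne 0$ for some $t$. Then:
\begin{enumerate}
\item[(a)] $m \le kh$.
\item[(b)] If $m = kh$ and $F'$ is another form of type $(m,k)$, then $F'(s_t)/F(s_t)$ does not depend on $t$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $Rp_* \cE = 0$, the derived pushforwards of the two sheaves in \eqref{eq_shape} have the same class in $K_0(C)$. Serre duality gives $\chi(\omega_S \otimes M^{-1}) = h$, so comparing degrees gives $h \deg \cB = h \deg \cA - \#Z$. Thus $\cN := \cA^{-1} \otimes \cB$ satisfies
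\begin{equation} \label{eq_degree}
\deg \cN = -\#Z/h.
\end{equation}

Take the connecting map $\cH^0(\cE) \to \cH^{-1}(\cE)[2]$, tensor it with $\cA^{-1} \boxtimes M$, and apply $R^0 p_*$. We get a map
\[ \sigma\colon \cV \to \cN \otimes H^2(\omega_S) = \cN, \]
where $\cV = p_*(\cI_Z \otimes (\O_C \boxtimes L))$ is the sheaf of local sections $v$ of $V \otimes \O_C$ that satisfy $e_x(v(t)) = 0$ for all $(t,x) \in Z$. So $\sigma$ is a rational section of $V^* \otimes \cN$, and its value at $t \notin p(Z)$ is $s_t$.

If $Z$ were empty then $\sigma$ would be regular and $\cN$ would have degree 0. Then $h^0(\cN) \le 1$, so the $s_t$ would lie on one line. Hence $\#Z > 0$.

Next we bound the poles of $F(\sigma)$. Let $t_0 \in C$, let $(t_0,x_1), \dotsc, (t_0,x_j)$ be the points of $Z$ above it, and choose a uniformizer $z$ and a trivialization of $\cN$ at $t_0$. Near $t_0$ we have $zV \subset \cV$, so
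\[ \sigma = z^{-1} \rho + \sigma_0 \]
with $\rho \in V^*$ and $\sigma_0$ regular. If $v \in V$ vanishes at $x_1, \dotsc, x_j$, then the constant section $v$ lies in $\cV$ near $t_0$, so $\rho(v) = 0$. Thus $\rho$ is a linear combination of $e_{x_1}, \dotsc, e_{x_j}$. Now expand
\[ F(\sigma) = \sum_{i=0}^m \binom{m}{i} z^{-i}\, F(\underbrace{\rho, \dotsc, \rho}_{i}, \sigma_0, \dotsc, \sigma_0). \]
If $i > jk$ and we expand $\rho$ as well, then every term has at least $k+1$ arguments equal to one and the same $e_x$, and so vanishes. Hence the pole has order at most $jk$.

It follows that $F(\sigma)$ is a non-zero regular section of $\cN^m \otimes \O_C(k\, p_* Z)$. By \eqref{eq_degree}, this line bundle has degree $\#Z \cdot (k - m/h)$, which proves (a). If $m = kh$ then it has degree 0, so any two of its sections are proportional, which proves (b).
\end{proof}

To recognize complexes of the form \eqref{eq_shape} we use the following.

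\begin{lem} \label{lem_local}
Let $\varphi$ be a map between vector bundles of equal rank on a smooth threefold $Y$, having corank 1 outside a finite set $Z$. Suppose that at each $y \in Z$ the corank is 3, and that in suitable bases the derivative of $\varphi$ maps $T_y Y$ isomorphically onto the space of alternating $3 \times 3$ matrices. Then $\ker \varphi$ is a line bundle, and $\coker \varphi$ is the tensor product of $\cI_Z$ with a line bundle.
\end{lem}
\begin{proof}
Both sheaves are line bundles away from $Z$. Let $(\O,\mathfrak m)$ be the local ring at a point of $Z$. After splitting off an isomorphism, we may suppose that $\varphi$ is a $3 \times 3$ matrix with entries in $\mathfrak m$. By hypothesis we may take its linear part to be the middle map in the Koszul complex of a regular system of parameters $y = (y_1,y_2,y_3)^\top$.

The adjugate of $\varphi$ has rank 1 and $\O$ is factorial, so the adjugate is $u v^\top$ for some $u, v \in \O^3$. Its leading term is $y y^\top$. The $y_i$ have no common factor, so after rescaling, $u$ and $v$ both have leading term $y$. Since $\det \varphi = 0$ we get a complex
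\[ 0 \to \O \xrightarrow{\ u\ } \O^3 \xrightarrow{\ \varphi\ } \O^3 \xrightarrow{\ v^\top} \mathfrak m \to 0. \]
Its associated graded complex, for suitably shifted $\mathfrak m$-adic filtrations, is the Koszul resolution of $(y_1,y_2,y_3)$. So it is exact after completion, and hence exact.

Thus $\ker \varphi$ is a line bundle, and $\coker \varphi$ is isomorphic to $\mathfrak m$ at each point of $Z$. The double dual of $\coker \varphi$ is therefore a line bundle, in which $\coker \varphi$ is the subsheaf of sections vanishing on $Z$.
\end{proof}

\section{Abelian surfaces} \label{sec_abelian}

Let $A$, $M$, and $a$ be as in Theorem \ref{thm_abelian}, and let $L = M^2$, so $\dim V = 4a$. Since $L$ is very ample, $M$ does not have degree 1 on any elliptic curve. We fix some notation:
\begin{itemize}
\item $\hat A$ is the dual surface, $\iota$ is its involution $-1$, and $\cP$ is the Poincar\'e bundle on $\hat A \times A$. For $x \in A$ we write $\cP_x = \cP|_{\hat A \times x}$.
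\item $\Phi\colon D^b(\hat A) \to D^b(A)$ is the functor with kernel $\cP$. By \cite{mukai} it is an equivalence, it takes $- \otimes \cP_x$ to translation by $x$, and for $\alpha \in \hat A = \Pic^0(A)$, the hypercohomology of $\Phi(G) \otimes \alpha$ is a shift of the derived fiber of $G$ at $-\alpha$.
\item The action of $\Phi[1]$ on $H^2$ gives an isometry $\NS(\hat A) \cong \NS(A)$ that preserves ample classes; see \cite[Ch.~14]{bl}. We let $\hat M$ be a symmetric line bundle on $\hat A$ whose class corresponds to that of $M$.
\end{itemize}
Classes of elliptic curves are the primitive isotropic nef classes, so $\hat M$ does not have degree 1 on any elliptic curve either.

Let $|\hat M^2|^+$ be the linear system of even sections of $\hat M^2$. It has dimension $2a+1$ by \cite[\S4.6]{bl}.

\begin{lem} \label{lem_gamma}
There is a dense open set $U \subset |\hat M^2|^+$ such that every $\Gamma \in U$ is smooth, connected, and disjoint from the 2-torsion points, and $\bar\Gamma = \Gamma/\iota$ is a non-hyperelliptic curve of genus $2a+1$.
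\end{lem}
\begin{proof}
The system contains $D + \iota D$ for every translate $D$ of a member of $|\hat M|$, so it has no base points. Thus a general member $\Gamma$ is smooth and misses the 2-torsion points, and it is connected because it is ample. The quotient $\bar\Gamma$ lies on the Kummer K3 surface of $\hat A$ and has $\bar\Gamma^2 = \Gamma^2/2 = 4a$. So it has genus $2a+1$, and it is a general member of its complete linear system, which has dimension $2a+1$.

Suppose that $\bar\Gamma$ is hyperelliptic. Since $\bar\Gamma^2 > 8$, a theorem of Saint-Donat \cite[Thm.~5.2]{sd} gives an elliptic pencil of degree 2 on $\bar\Gamma$. This induces a linear pencil of divisors $D$ on $\hat A$ with $D \cdot \Gamma = 4$, so $D \cdot \hat M = 2$. The Hodge index theorem gives $2a\, D^2 \le 4$, so $D^2 = 0$. Thus $D$ is numerically $j$ times an elliptic curve, and $j \ge 2$ because $D$ moves in a linear pencil. Then $\hat M$ has degree 1 on that curve, a contradiction.
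\end{proof}

For $\Gamma \in U$, let $P_\Gamma$ be the $2a$-dimensional torsor of \S\ref{sec_prym} associated to $\Gamma \to \bar\Gamma$. Since $\iota^* \cP_x = \cP_x^{-1}$, restriction maps $A$ to the Prym variety, so $A$ acts on $P_\Gamma$. We regard $\ell \in P_\Gamma$ as a torsion sheaf on $\hat A$ and set
\[ \cE_\ell = \Phi(\ell)[1]. \]
This is a complex of two vector bundles in degrees $-1$ and $0$, whose corank at $x \in A$ is $h^0(\ell \otimes \cP_x)$.

We say that $\ell$ is \emph{good} if this corank is 1 for all $x$. The locus $\{h^0 \ge 3\}$ has codimension at least 3 by Lemma \ref{lem_bn}, and $\dim A = 2$, so the good line bundles form a dense, open, $A$-invariant subset of $P_\Gamma$.

\begin{prop} \label{prop_spectral}
With the notation above:
\begin{enumerate}
\item[(a)] For each $\Gamma \in U$ there is a subvariety $Q_\Gamma \subset P_\Gamma$, which is a finite union of translates of an abelian variety of dimension $2a-2$, such that the action map $Q_\Gamma \times A \to P_\Gamma$ is \'etale and surjective. Good line bundles are dense in $Q_\Gamma$, and for these we have
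\[ \cH^{-1}(\cE_\ell) \cong M^{-1}, \qquad \cH^0(\cE_\ell) \cong M. \]
\item[(b)] Let $\cQ$ be the variety of pairs $(\Gamma,\ell)$ with $\Gamma \in U$ and $\ell \in Q_\Gamma$ good. Taking the extension class $s_\ell$ of $\cE_\ell$ gives an open immersion $\cQ \to \P V^*$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) On $\Gamma \times A$ we have
\[ \omega_\Gamma \otimes (\ell \otimes \cP)^{-1} \cong (\iota \times 1)^* (\ell \otimes \cP). \]
So duality for the projection to $A$ gives $\Phi(\ell)^\vee \cong \Phi(\ell)[1]$, that is, $\cE_\ell^\vee \cong \cE_\ell[-1]$. If $\ell$ is good, it follows that $M_\ell := \cH^0(\cE_\ell)$ is a line bundle and $\cH^{-1}(\cE_\ell) \cong M_\ell^{-1}$. Hence
\[ 2c_1(M_\ell) = c_1(\cE_\ell) = 2c_1(M), \]
and $M_\ell$ lies in the component $\Pic^M(A)$ of the Picard scheme that contains $M$.

A rational map from a smooth variety to an abelian variety is a morphism, so $\ell \mapsto M_\ell$ extends to
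\[ f\colon P_\Gamma \to \Pic^M(A). \]
This is a homomorphism once origins are chosen, and it satisfies $f(\ell \otimes \cP_x) = t_x^* f(\ell)$. The map $x \mapsto t_x^* M$ is an isogeny, so $f$ is surjective. Let $Q_\Gamma = f^{-1}(M)$. Then $Q_\Gamma \times A \to P_\Gamma$ is the base change of that isogeny along $f$, so it is \'etale and surjective. The preimage of the good locus is dense and $A$-invariant, so good line bundles are dense in $Q_\Gamma$.
\medskip

(b) The varieties $P_\Gamma$ form a smooth family over $U$, inside the relative Picard scheme. A universal line bundle exists \'etale locally, so $f$ is a morphism on the good locus of this family. It is smooth because it is $A$-equivariant. Thus its fiber $\cQ$ is smooth of pure dimension
\[ (2a+1) + (2a-2) = 4a-1 = \dim \P V^*. \]

The complex $\cE_\ell$ is indecomposable because $\Phi$ is an equivalence, so $s_\ell \ne 0$, and we get a morphism $\cQ \to \P V^*$. The point $[s_\ell]$ determines $\cE_\ell$, hence the sheaf $\ell$ and its support $\Gamma$, so this morphism is injective. An injective morphism between smooth complex varieties of the same dimension is an open immersion.
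\end{proof}

\begin{prop} \label{prop_prym_curves}
Let $\Gamma \in U$, let $Q$ be a component of $Q_\Gamma$, and let $C \subset Q$ be a general translate of a smooth, connected, projective curve in $Q$. Then the complexes $\cE_\ell$ for $\ell \in C$ form a family $\cE \in D^b(C \times A)$ of the form \eqref{eq_shape}. It satisfies $Rp_* \cE = 0$, and its extension classes do not all lie on one line.
\end{prop}
\begin{proof}
Choose a universal line bundle on $C \times \Gamma$, and let $\cE$ be its transform under $\Phi[1]$, relative to $C$. This is represented by a map $\varphi$ of vector bundles on the threefold $C \times A$, as in \S\ref{sec_prym}, for the family of line bundles classified by
\[ \mu\colon C \times A \to P_\Gamma, \qquad (\ell,x) \mapsto \ell \otimes \cP_x. \]

Let $R$ and $W$ be as in Lemma \ref{lem_bn}, and take their preimages under the \'etale map $Q \times A \to P_\Gamma$. By Kleiman's theorem \cite{kleiman}, the general translate $C \times A$ misses the first, which has codimension at least 4, and is transverse to the second. So $Z := \mu^{-1}(W)$ is finite, and $\varphi$ has corank 1 outside $Z$. At a point of $Z$, transversality and Lemma \ref{lem_bn} show that the derivative of $\varphi$ is an isomorphism onto the alternating forms on its 3-dimensional kernel.

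By Lemma \ref{lem_local}, $\cH^{-1}(\cE)$ is a line bundle and $\cH^0(\cE)$ is $\cI_Z$ times a line bundle. The points of $C \setminus p(Z)$ are good, so over them these line bundles restrict to $M^{-1}$ and $M$. The seesaw principle now gives \eqref{eq_shape}.

The origin of $\hat A$ does not lie on $\Gamma$, so each $\cE_\ell$ has vanishing hypercohomology. Thus $Rp_* \cE = 0$. The last claim follows from Proposition \ref{prop_spectral}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_abelian}]
Let $F$ be a non-zero form of type $(m,k)$. By Proposition \ref{prop_spectral}, there are a curve $\Gamma \in U$ and a component $Q$ of $Q_\Gamma$ such that $F(s_\ell) \ne 0$ on a dense open subset of $Q$. A general translate of any curve in $Q$ meets this subset. So Propositions \ref{prop_prym_curves} and \ref{prop_key}(a) give $m \le ka$. Together with Lemma \ref{lem_cat} this proves that
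\[ \tau(A,L) = a, \]
and \eqref{eq_tau} gives the value of $\hat\alpha(A)$. The pseudo-effective cone is spanned by $E$ and $D := aH - (a-1)E$. The class $D$ is effective by Lemma \ref{lem_cat}, and $-K_X = 4D$ by \eqref{eq_canonical}.

It remains to describe the Iitaka fibration of $D$. Let $F$ and $F'$ be sections of $kD$, that is, forms of type $(ka,k)$. Let $Q$ be a component of some $Q_\Gamma$ on which $F$ does not vanish identically, and let $C \subset Q$ be a smooth complete intersection of very ample divisors. By Proposition \ref{prop_key}(b), the rational function $F'/F$ on $Q$ is constant on a general translate of $C$. So it is invariant under translation by differences of points of $C$. These generate the group of translations of $Q$, so $F'/F$ is constant on $Q$. Hence the map given by $|kD|$ contracts these varieties $Q$ to points.

In the other direction, for $\alpha \in \hat A$ let $\Delta_\alpha$ be the determinant of the pairing
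\[ H^0(M \otimes \alpha) \times H^0(M \otimes \alpha^{-1}) \to \CC, \qquad (u_1,u_2) \mapsto s(u_1 u_2). \]
It is a section of $D$ by Lemma \ref{lem_cat}. For $s = s_\ell$, this pairing is the connecting map
\[ H^0(M \otimes \alpha) \to H^2(M^{-1} \otimes \alpha) \]
that computes the hypercohomology of $\cE_\ell \otimes \alpha$. Since $\Gamma$ is symmetric, we conclude that
\[ \Gamma = \{ \alpha \in \hat A : \Delta_\alpha(s_\ell) = 0 \}. \]
So $|D|$ has no base points on $\cQ$, and it separates points of $\cQ$ that lie over different curves $\Gamma$.

Thus for every $k \ge 1$, the connected components of the fibers of the map given by $|kD|$ on $\cQ$ are the good loci in the components of the $Q_\Gamma$. These are dense open subsets of abelian varieties of dimension $2a-2$, and the image has dimension $2a+1$.
\end{proof}

\section{Arbitrary surfaces} \label{sec_all}

We begin with the plane. The complexes that appear here also appear in Martinez's construction of flips for Veronese surfaces \cite{martinez}, and the following proposition should be compared with his results. Our proof does not use wall-crossing.

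\begin{prop} \label{prop_veronese}
For $e \ge 1$ we have $\tau(\P^2, \O(2e)) = \binom{e+2}{2}$.
\end{prop}
\begin{proof}
Let $M = \O(e)$ and $h = \binom{e+2}{2}$. Lemma \ref{lem_cat} gives $\tau \ge h$.

Let $B = \CC[x_0,x_1,x_2]$, and let $s \in B_{2e}^*$ be such that the pairing $s(u_1 u_2)$ on $B_e$ is non-degenerate. This holds for general $s$. Let $I$ be the apolar ideal of $s$, so $B/I$ is an Artinian Gorenstein ring with socle in degree $2e$. We have $I_{2e} = \ker s$, and $I$ is zero in degrees up to $e$. By the Buchsbaum--Eisenbud theorem \cite[Thm.~2.1]{be}, the minimal free resolution of $B/I$ has the form
\[ 0 \to B(-2e-3) \to \bigoplus_{i=1}^b B(q_i-2e-3) \to \bigoplus_{i=1}^b B(-q_i) \to B, \]
with an alternating matrix in the middle. We have $q_i \ge e+1$ for all $i$, so minimality gives $2e+3-q_i \ge e+2$. Hence $q_i = e+1$, and
\[ b = \dim I_{e+1} = \tbinom{e+3}{2} - \tbinom{e+1}{2} = 2e+3. \]
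Passing to sheaves and twisting, we get an exact sequence
\begin{equation} \label{eq_be}
0 \to \O(-e-3) \to \O(-2)^b \xrightarrow{\ \varphi\ } \O(-1)^b \to \O(e) \to 0.
\end{equation}

Let $\Omega$ be the set of alternating $b \times b$ matrices of linear forms that have corank 1 at every point of $\P^2$. It is a non-empty open subset of a vector space, hence connected, so every $\varphi \in \Omega$ gives a sequence \eqref{eq_be} and an extension class $s_\varphi \in B_{2e}^*$. This class is non-zero, because the two-term complex $\varphi$ has no hypercohomology. It annihilates the image of $H^0(\O(e-1))^b$ in $B_{2e}$. For the matrix obtained from $s$ above, that image is $\ker s$, so $s_\varphi$ is proportional to $s$. Thus the morphism $\Omega \to \P B_{2e}^*$ is dominant.

Now let $F$ be a non-zero form of type $(m,k)$, and choose general matrices $\varphi_0, \varphi_1 \in \Omega$. Then $F(s_{\varphi_0}) \ne 0$, and $s_{\varphi_0}$ and $s_{\varphi_1}$ are not proportional. On $\P^1 \times \P^2$ consider the complex
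\[ \cE = \big[\, \O(-1,-2)^b \xrightarrow{\ t_0 \varphi_0 + t_1 \varphi_1\ } \O(0,-1)^b \,\big] \]
in degrees $-1$ and $0$. It satisfies $Rp_* \cE = 0$. Its differential is a general section of the globally generated bundle $\Lambda^2 \CC^b \otimes \O(1,1)$, so it is transverse to the strata of alternating matrices of fixed rank.

Since $b$ is odd, the corank is odd. The stratum of corank 3 has codimension 3, and its normal space is the space of alternating forms on the kernel. The deeper strata have codimension at least 10. So Lemma \ref{lem_local} applies, and $\cE$ has the form \eqref{eq_shape}. Proposition \ref{prop_key}(a) gives $m \le kh$.
\end{proof}

To pass to other surfaces we take initial terms twice, first for a valuation and then for a convex piecewise linear function. Regular triangulations were used in a similar way to study secant ideals by Sturmfels and Sullivant \cite{ss}.

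\begin{defn}
Let $\Lambda \subset \Z^2$ be a finite set. A \emph{pattern of type $(m,k)$ on $\Lambda$} is a symmetric function $c\colon (\Z^2)^m \to \CC$, supported on $\Lambda^m$, such that
\begin{equation} \label{eq_pattern}
\sum_{u_1 + \dotsb + u_{k+1} = w} c(u_1, \dotsc, u_m) = 0
\end{equation}
for all $w, u_{k+2}, \dotsc, u_m \in \Z^2$. For $k \ge m$ the last condition is omitted.
\end{defn}

This notion is invariant under affine automorphisms of $\Z^2$. Suppose that $\Lambda$ is the set of lattice points in the triangle with vertices $(0,0)$, $(2e,0)$, and $(0,2e)$, so the monomials $z^u$ with $u \in \Lambda$ are a basis of $H^0(\P^2,\O(2e))$. Then \eqref{eq_pattern} says precisely that $\sum c(u_1, \dotsc, u_m)\, z^{u_1} \otimes \dotsb \otimes z^{u_m}$ is a form of type $(m,k)$.

The lines on which $x$, $y$, or $x+y$ lies in $2e\Z$ cut $\RR^2$ into closed triangles, which we call \emph{$e$-cells}. Each has area $2e^2$, and is equivalent to the triangle above under an affine automorphism of $\Z^2$.

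\begin{lem} \label{lem_cells}
If there is a non-zero pattern of type $(m,k)$ on $\Lambda$, then
\[ m \le k \tbinom{e+2}{2} \cdot \#\{ e\text{-cells that meet } \Lambda \}. \]
\end{lem}
\begin{proof}
Let $\gamma\colon \RR \to \RR$ be a convex piecewise linear function whose slope changes exactly at the points of $2e\Z$, and let
\[ \psi(x,y) = \gamma(x) + \gamma(y) + \gamma(x+y). \]
For each $e$-cell $T$ there is an affine function $\lambda_T$ such that $\psi \ge \lambda_T$, with equality exactly on $T$.

Let $c$ be the pattern, and choose $(b_1, \dotsc, b_m)$ in its support maximizing $\sum \psi(b_i)$. It is enough to show that each $e$-cell $T$ contains $b_i$ for at most $k\binom{e+2}{2}$ values of $i$. By symmetry we may assume that these values are $1, \dotsc, r$, and we may assume that $r > k$. Define
\[ c_T(u_1, \dotsc, u_r) = c(u_1, \dotsc, u_r, b_{r+1}, \dotsc, b_m) \]
if all the $u_i$ lie in $T$ and $u_1 + \dotsb + u_r = b_1 + \dotsb + b_r$, and let $c_T$ be zero otherwise. This is a non-zero symmetric function. If we show that it is a pattern of type $(r,k)$, then Proposition \ref{prop_veronese} finishes the proof.

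Fix $w, u_{k+2}, \dotsc, u_r$. In checking \eqref{eq_pattern} for $c_T$ we may assume that these $u_i$ lie in $T$ and that $w + u_{k+2} + \dotsb + u_r = b_1 + \dotsb + b_r$, since otherwise every term is zero. Consider the relation \eqref{eq_pattern} for $c$ with the same data, followed by $b_{r+1}, \dotsc, b_m$. For a term in which one of $u_1, \dotsc, u_{k+1}$ lies outside $T$ we have
\[ \sum_{i=1}^r \psi(u_i) > \sum_{i=1}^r \lambda_T(u_i) = \sum_{i=1}^r \lambda_T(b_i) = \sum_{i=1}^r \psi(b_i), \]
so that term vanishes by maximality. The remaining terms give the required relation for $c_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}]
Let $d$ be the self-intersection of $\O_S(1)$, so $h^0(\O_S(n)) \sim dn^2/2$, and let $\tau_n = \tau(S, \O_S(n))$. By \eqref{eq_tau} we must show that
\[ \tau_n / h^0(\O_S(n)) \to 1/4. \]
The lower bound follows from Lemma \ref{lem_cat}, applied to $\O_S(\lfloor n/2 \rfloor)$ and $\O_S(\lceil n/2 \rceil)$.

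For the upper bound, choose a smooth irreducible curve in $S$, a point on it, and local coordinates $z_1, z_2$ at that point in which the curve is $z_1 = 0$. Trivializing $\O_S(1)$ there, we expand sections as power series. Let $\nu(f) \in \Z^2$ be the lexicographically least exponent occurring in $f$, and let $\Lambda_n$ be the set of values of $\nu$ on non-zero sections of $\O_S(n)$. By \cite[Thm.~A]{lm}, there is a compact convex set $\Delta \subset \RR^2$ of area $d/2$, the Okounkov body, such that $\Lambda_n \subset n\Delta$ for all $n$.

Choose a basis $\{f_u\}_{u \in \Lambda_n}$ of $H^0(\O_S(n))$ in which $f_u$ has least term $z^u$. Let
\[ F = \sum c'(u_1, \dotsc, u_m)\, f_{u_1} \otimes \dotsb \otimes f_{u_m} \]
be a non-zero form of type $(m,k)$, with $m > k$. Let $w_0$ be the least value of $u_1 + \dotsb + u_m$ on the support of $c'$. Let $c$ agree with $c'$ where this sum is $w_0$, and be zero elsewhere.

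We claim that $c$ is a pattern of type $(m,k)$ on $\Lambda_n$. Fix $u_{k+2}, \dotsc, u_m$. The only value of $w$ for which \eqref{eq_pattern} can have non-zero terms is $w = w_0 - u_{k+2} - \dotsb - u_m$. Because $F$ has type $(m,k)$, we have an identity of power series
\[ \sum_{u_1, \dotsc, u_{k+1}} c'(u_1, \dotsc, u_m)\, f_{u_1} \dotsm f_{u_{k+1}} = 0. \]
Each product that occurs has least term $z^{u_1 + \dotsb + u_{k+1}}$, and this exponent is at least $w$. So taking the coefficient of $z^w$ gives \eqref{eq_pattern}, as claimed.

For fixed $e$, the number of $e$-cells that meet $n\Delta$ is
\[ \frac{dn^2/2}{2e^2} + O(n). \]
Lemma \ref{lem_cells} now gives
\[ \limsup_{n \to \infty} \frac{\tau_n}{h^0(\O_S(n))} \le \frac{(e+1)(e+2)}{4e^2}, \]
and we let $e \to \infty$.
\end{proof}

\begin{rmk}
By \S\ref{sec_forms}, the class $-K_X$ is big exactly when $\tau/h^0(L) > 1/4$. Theorem \ref{thm_all} says that this ratio tends to $1/4$ for every surface. So in dimension two, bigness of $-K_X$ always depends on terms of lower order, which is why the exact computation of Theorem \ref{thm_abelian} is needed to decide it.
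\end{rmk}

\begin{thebibliography}{99}

\bibitem{aravena} A.~Aravena. Fano visitor problem for K3 surfaces. arXiv:2410.06436.

\bibitem{acgh} E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris. \emph{Geometry of algebraic curves, Vol.~I}. Springer, 1985.

\bibitem{ab} D.~Arcara and A.~Bertram. Bridgeland-stable moduli spaces for $K$-trivial surfaces. \emph{J. Eur. Math. Soc.} 15 (2013), 1--38.

\bibitem{bertram} A.~Bertram. Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space. \emph{J. Differential Geom.} 35 (1992), 429--469.

\bibitem{bl} C.~Birkenhake and H.~Lange. \emph{Complex abelian varieties}. Second edition, Springer, 2004.

\bibitem{be} D.~Buchsbaum and D.~Eisenbud. Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3. \emph{Amer. J. Math.} 99 (1977), 447--485.

\bibitem{clv} S.~Casalaina-Martin, M.~Lahoz, and F.~Viviani. Cohomological support loci for Abel--Prym curves. arXiv:0802.3683.

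\bibitem{fmos} L.~Flapan, E.~Macr\`i, K.~O'Grady, and G.~Sacc\`a. The geometry of antisymplectic involutions, I. \emph{Math. Z.} 300 (2022), 3457--3495.

\bibitem{gs} E.~Grifo and A.~Seceleanu. Symbolic Rees algebras. arXiv:2012.01617.

\bibitem{horing} A.~H\"oring. Geometry of Brill--Noether loci on Prym varieties. arXiv:1103.1053.

\bibitem{kl} Y.-H.~Kiem and K.-S.~Lee. Fano visitors, Fano dimension and orbifold Fano hosts. arXiv:1504.07810.

\bibitem{kleiman} S.~Kleiman. The transversality of a general translate. \emph{Compositio Math.} 28 (1974), 287--297.

\bibitem{km} A.~Kumar and V.~Mukundan. Symbolic powers of classical varieties. arXiv:2402.18693.

\bibitem{lm} R.~Lazarsfeld and M.~Musta\c{t}\u{a}. Convex bodies associated to linear series. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 783--835.

\bibitem{martinez} C.~Martinez. Duality, Bridgeland wall-crossing and flips of secant varieties. arXiv:1311.1183.

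\bibitem{mukai} S.~Mukai. Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves. \emph{Nagoya Math. J.} 81 (1981), 153--175.

\bibitem{mumford_theta} D.~Mumford. Theta characteristics of an algebraic curve. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 4 (1971), 181--192.

\bibitem{mumford_prym} D.~Mumford. Prym varieties I. In \emph{Contributions to analysis}, 325--350. Academic Press, 1974.

\bibitem{sd} B.~Saint-Donat. Projective models of K-3 surfaces. \emph{Amer. J. Math.} 96 (1974), 602--639.

\bibitem{ss} B.~Sturmfels and S.~Sullivant. Combinatorial secant varieties. \emph{Pure Appl. Math. Q.} 2 (2006), 867--891.

\bibitem{thaddeus} M.~Thaddeus. Stable pairs, linear systems and the Verlinde formula. \emph{Invent. Math.} 117 (1994), 317--353.

\bibitem{vermeire} P.~Vermeire. Some results on secant varieties leading to a geometric flip construction. \emph{Compositio Math.} 125 (2001), 263--282.

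\bibitem{welters} G.~Welters. A theorem of Gieseker--Petri type for Prym varieties. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 18 (1985), 671--683.

\end{thebibliography}

\end{document}
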